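\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Exact error asymptotics for the optimal pointwise approximation of fractional stochastic differential equations with irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider scalar equations driven by a fractional Brownian motion with Hurst parameter $H\in(0,1)$ and a drift that may be discontinuous. For each individual equation we find an asymptotic equivalent of the smallest mean-square error attainable at the final time from $n$ equidistant values of the noise. It is $n^{-H-1/2}$ times a weighted $L^2$-norm of the derivative of the transformed drift, smoothed at scale $n^{-H}$ by an explicit kernel that depends only on $H$. No other deterministic nodes give a better order. In particular, the rate $n^{-H-1/2}$ is attained if and only if the drift has a locally square integrable derivative, while jumps lead to the rate $n^{-(1+H)/2}$. In both cases we obtain the exact constant.
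\end{abstract}

\section{Introduction}
Let $B$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, and consider
\begin{equation}\label{sde}
dX_t=a(X_t)\,dt+\sigma(X_t)\,dB_t,\quad t\in[0,1],\qquad X_0=x_0\in\R.
\end{equation}
We ask how well $X_1$ can be recovered from finitely many values of $B$. For nodes $t_1,\dots,t_n\in[0,1]$ the smallest mean-square error is
\[
e(t_1,\dots,t_n)=\big(\E|X_1-\E(X_1\mid B_{t_1},\dots,B_{t_n})|^2\big)^{1/2}.
\]
We put $e_n=e(1/n,2/n,\dots,1)$ and $e_n^*=\inf_{t_1,\dots,t_n}e(t_1,\dots,t_n)$.

For $H>1/2$, $a\in C^2_b$, $\sigma\in C_b^3$ and $\inf\sigma>0$, Neuenkirch \cite{N} proved
\begin{equation}\label{old}
\alpha_H^2\int_0^1|\E\mathcal Y_t|^2dt\le\liminf_{n\to\infty}n^{2H+1}e_n^2\le\limsup_{n\to\infty}n^{2H+1}e_n^2\le|\zeta(-2H)|\int_0^1\E|\mathcal Y_t|^2dt,
\end{equation}
where $\alpha_H>0$, $\zeta$ is Riemann's zeta function and
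\[
\mathcal Y_t=(a\sigma'-a'\sigma)(X_t)\exp\Big(\int_t^1a'(X_s)\,ds+\int_t^1\sigma'(X_s)\,dB_s\Big).
\]
He conjectured that for such coefficients $e_n$ either vanishes or has exact order $n^{-H-1/2}$. For smooth coefficients and Brownian noise the sharp constants are classical \cite{CC,MG}. Error distributions of particular schemes with fractional noise are found in \cite{AN,HLN,U}.

Irregular drifts have since received much attention. For additive noise and a bounded $\alpha$-H\"older drift with $\alpha>1-1/(2H)$, the Euler scheme has every rate below $\min(1/2+\alpha H,1)$, see \cite{BDG}. For Brownian noise, the lower bound $n^{-3/4}$ holds for piecewise regular drifts with a jump \cite{MGY,E}, and specially constructed drifts show that the rates for H\"older and Sobolev classes are essentially sharp \cite{EMY1,EMY2}. These results give orders of convergence, for classes of equations or for particular ones. For the related problem of approximating occupation times, rates are obtained in \cite{A}, and exact constants for stable processes in \cite{AL,IP}.

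In this article we determine the asymptotic behaviour of $e_n$ for each individual equation and for all $H\in(0,1)$. We assume that $\sigma$ is Lipschitz, bounded and bounded away from zero, and that $a$ is bounded and Lipschitz outside a compact interval. Inside that interval $a$ is merely measurable if $H<1/2$, and has $L^2$-Sobolev regularity greater than $1-1/(2H)$ if $H\ge1/2$. Thus jumps are allowed for every $H$. Let $g$ be the drift of the Lamperti transform of $X$. Unless $a/\sigma$ is almost everywhere constant, in which case $e_n=0$, we show that
\begin{equation}\label{intro}
e_n^2\sim n^{-2H-1}\int_\R|(g*\varphi_n)'(x)|^2\rho(x)\,dx\qquad\text{and}\qquad e_n^*\asymp e_n .
\end{equation}
Here $\varphi_n(x)=n^H\varphi(n^Hx)$, the kernel $\varphi$ is explicit and depends only on $H$, and $\rho>0$ is an expected weighted local time of the solution. No regular variation of the right-hand side is needed. Three consequences are the following.
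\begin{itemize}
\item We have $e_n=O(n^{-H-1/2})$ if and only if $a'\in L^2_{\rm loc}$. In this case $n^{2H+1}e_n^2$ converges to the right-hand side of \eqref{old}, with $\mathcal Y$ suitably interpreted. This closes the gap in \eqref{old}, proves the conjectured dichotomy, and identifies the exact smoothness that it requires.
\item If $a$ is piecewise Lipschitz with a jump, then $n^{1+H}e_n^2$ has an explicit positive limit.
\item For $0<s<1$, we have $e_n^*=O(n^{-1/2-sH})$ if and only if $a$ belongs locally to the Besov space $B^s_{2,\infty}$.
\end{itemize}

We compare the solutions for two noises that agree at the nodes, which is the coupling idea of \cite{MGY}. Linearizing an irregular drift with the help of Girsanov's theorem goes back to \cite{D}, and the use of Young integration in this context to \cite{CG}. Since the two noises have no independence between different cells, we represent them with a common fBm component, to which Girsanov's theorem can be applied. The error then becomes a Gaussian quadratic form in $g$, which we diagonalize uniformly over all frequencies.

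Section 2 contains the required facts on fBm and on equation \eqref{sde}. The degenerate case is settled in Section 3, and \eqref{intro} is proved in Section 4. Two technical proofs are given in the Appendix.

\section{Preliminaries}
Throughout, $r=2H+1$ and $\gamma=1/(2H)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, where $2\le p<\infty$, and $\|\cdot\|_\infty$ for the supremum norm of a function or path. We put $\hat f(\xi)=\int e^{-i\xi x}f(x)\,dx$ and denote by $W^s$ the Sobolev space with norm $|f|_s^2=\int(1+|\xi|)^{2s}|\hat f(\xi)|^2d\xi$. \emph{Splitting $f$ at frequency $R$} means writing $f=f^\flat+f^\sharp$ with $\widehat{f^\flat}=1_{[-R,R]}\hat f$. For kernels, $q\preceq q'$ means that $q'-q$ is positive semidefinite. Positive constants $c,c'$ may change from line to line and never depend on the indices $n,m,j$.

\subsection{Fractional Brownian motion}
Let $R_H$ be the covariance of $B$ and $(\mathcal F_t)$ its filtration. The moving average representation gives the local nondeterminism property
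\begin{equation}\label{lnd}
\Var(B_t\mid\mathcal F_s)\ge c(t-s)^{2H}.
\end{equation}
Consequently, for $0\le t_0<\dots<t_p$,
\begin{equation}\label{lnd2}
\Var\Big(\sum_{k=1}^pu_k(B_{t_k}-B_{t_{k-1}})\Bigm|\mathcal F_{t_0}\Big)\ge c_p\sum_{k=1}^pu_k^2(t_k-t_{k-1})^{2H},
\end{equation}
because the conditional covariance matrix of the normalized increments has trace at most $p$ and determinant at least $c^p$.

The Cameron--Martin space $\HH$ of $B$ on $[0,1]$ is $\{h\in W^{r/2}(0,1):h(0)=0\}$, with an equivalent norm. For fBm on $\R$, the Cameron--Martin norm is a constant multiple of the homogeneous Sobolev seminorm of order $r/2$. See \cite{DU,P}.

Suppose that the filtration of $B$ is possibly enlarged by an independent initial $\sigma$-field. We call an adapted process $\psi$ \emph{admissible} if $\E\exp(\lambda\|\psi\|_\HH^2)<\infty$ for all $\lambda$. We call a continuous process \emph{tame} if it is an fBm under an equivalent probability measure whose density and reciprocal density have all moments. A family is \emph{uniformly} admissible, or tame, if the respective moments are bounded over the family. Girsanov's theorem \cite{DU,NO} states that $B+\psi$ is tame if $\psi$ is admissible, with the corresponding uniformity. The new measure agrees with the old one on the initial $\sigma$-field and makes $B+\psi$ independent of it. By the Cauchy--Schwarz inequality, estimates for functionals of $B$ that hold in every $L^p$ carry over to uniformly tame families.

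We also use the John--Nirenberg inequality in the following form \cite{Le}. If $Z$ is continuous and adapted, $Z_0=0$ and $\nu>0$, then
\begin{equation}\label{jn}
\E(|Z_t-Z_s|\mid\mathcal F_s)\le K(t-s)^\nu\ \text{ for all }s<t\quad\Longrightarrow\quad\E e^{\lambda\|Z\|_\infty}\le c(\lambda,K,\nu)\ \text{ for all }\lambda .
\end{equation}
The next estimate uses the Fourier method of Berman \cite{Be}; compare \cite{HNX}.

\begin{lem}\label{occ}
Let $p$ be even, $0\le s<t\le1$, $f\in L^1+L^2$, and let $\varepsilon$ be a deterministic Borel function with $|\varepsilon|\le1$. Then
\[
\E\Big(\Big|\int_s^t\varepsilon_uf(B_u)\,du\Big|^p\Bigm|\mathcal F_s\Big)\le c_p(t-s)^{p(1-H)/2}|f|_{-\gamma}^p .
\]
\end{lem}
\begin{proof}
By density we may take $f$ to be a Schwartz function. Put $w(u)=((t-s)^{-H}+|u|)^{-1/H}$, so that $\int_0^{t-s}e^{-cu^2v^{2H}}dv\le c'w(u)$. Expand the power, order the times and apply Fourier inversion with frequencies $u_k-u_{k+1}$, where $u_{p+1}=0$. By \eqref{lnd2} the conditional moment is at most
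\[
c\int_{\R^p}\prod_{k=1}^p|\hat f(u_k-u_{k+1})|\,w(u_k)\,du=c\,\big\langle\sqrt w,\,T^{p-1}(\sqrt w\,|\hat f|)\big\rangle_{L^2},
\]
where $T$ has kernel $\sqrt{w(u)}\,|\hat f(u-v)|\sqrt{w(v)}$. We have $\int w=c(t-s)^{1-H}$, $w(\xi)\le(1+|\xi|)^{-2\gamma}$ and $w*w(\xi)\le2w(\xi/2)\int w$. Hence the squared Hilbert--Schmidt norm of $T$ is
$\int|\hat f|^2(w*w)\le c(t-s)^{1-H}|f|^2_{-\gamma}$, and the claim follows.
\end{proof}

Since $\gamma>1/2$, we have $|f|_{-\gamma}\le c\|f\|_{L^1}$. So for every interval $I\subset[0,1]$,
\begin{equation}\label{L1}
\Big\|\int_If(B_t)\,dt\Big\|_p\le c|I|^{(1-H)/2}\|f\|_{L^1}.
\end{equation}
For a process $Z$, let $Z_I$ be its increment over $I$, and let $[Z]_j^2=\sum_I|Z_I|^2$, the sum running over the dyadic subintervals of $[0,1]$ of length $2^{-j}$. If $Z$ is absolutely continuous, averaging over independent signs on these intervals and using Jensen's inequality gives
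\begin{equation}\label{signs}
\|[Z]_j\|_p\le\sup_{|\varepsilon|\le1}\Big\|\int_0^1\varepsilon\,dZ\Big\|_p,
\end{equation}
where the supremum is over deterministic $\varepsilon$.

\subsection{Equations with irregular drift}
Our standing assumptions are:
\begin{itemize}
\item[(A1)] $\sigma$ is bounded and Lipschitz, and $\inf\sigma>0$;
\item[(A2)] $a$ is Borel measurable, bounded, and Lipschitz outside a compact interval;
\item[(A3)] if $H\ge1/2$, then $a\in W^\alpha_{\rm loc}$ for some $\alpha\in(1-\gamma,1)$.
\end{itemize}
For $H<1/2$ we put $\alpha=0$. In all cases $\kappa:=1/2-H(1-\alpha)$ lies in $(0,1/2)$.

Let $\vartheta(x)=\int_{x_0}^xdu/\sigma(u)$ and $g=(a/\sigma)\circ\vartheta^{-1}$. By the solution of \eqref{sde} we mean $X=\vartheta^{-1}(Y)$, where
\begin{equation}\label{Y}
Y_t=\int_0^tg(Y_s)\,ds+B_t .
\end{equation}
For $H>1/2$, the chain rule shows that $X$ satisfies \eqref{sde} in the Riemann--Stieltjes sense. For $H\le1/2$ this is the usual Stratonovich-type interpretation.

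Bi-Lipschitz changes of variable and multiplication by bounded Lipschitz functions preserve $L^2$ and $W^1$. By interpolation they preserve $W^s$ and $B^s_{2,\infty}$ for $0<s<1$. Thus $a$ and $g$ have the same local regularity on these scales. Using a smooth cutoff, we fix a decomposition
\[
g=g_0+g_1,\qquad g_0\text{ bounded and Lipschitz},\qquad g_1\in W^\alpha\text{ bounded with compact support}.
\]
Let $g^m,g_0^m,g_1^m$ be standard mollifications at scale $1/m$. By bounded convergence,
\begin{equation}\label{moll}
\Big\|\int_0^1|g-g^m|(Z_t)\,dt\Big\|_p\longrightarrow0\qquad(m\to\infty)
\end{equation}
for $Z=B$, and hence uniformly over every uniformly tame family. Put $\Phi^m_t(Z)=\int_0^t(g^m)'(Z_s)\,ds$.

\begin{lem}\label{reg}
{\rm(a)} The processes $\int_0^\cdot g^m(B_s)\,ds$ are uniformly admissible.

{\rm(b)} The processes $\Phi^m(B)$ converge, uniformly in $t$, in every $L^p$. For all $\lambda$ and $p$, the process $V=\Phi^m(B)$ satisfies
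\begin{equation}\label{V}
\E e^{\lambda\|V\|_\infty}\le c_\lambda,\qquad\|[V]_j\|_p\le c_p2^{-\kappa j}.
\end{equation}
\end{lem}
\begin{proof}
For $H\le1/2$, part (a) holds because $g$ is bounded and $r/2\le1$. The case $H>1/2$ is treated in the Appendix.

In (b) the contribution of $g_0$ is harmless, as $(g_0^m)'\to g_0'$ boundedly almost everywhere. The functions $f=(g_1^m)'$ converge in $W^{\alpha-1}\subset W^{-\gamma}$. Lemma \ref{occ} therefore gives the convergence by Kolmogorov's criterion, and the exponential moments by \eqref{jn}. Finally, split $f$ at frequency $2^{jH}$. Then
\[
2^{-j/2}\|f^\flat\|_{L^2}+|f^\sharp|_{-\gamma}\le c2^{-\kappa j}.
\]
For $f^\sharp$ apply \eqref{signs} and Lemma \ref{occ}. For $f^\flat$ use $[\int_0^\cdot f^\flat(B)]_j^2\le2^{-j}\int_0^1f^\flat(B_t)^2dt$ and \eqref{L1}.
\end{proof}

In particular, $\Phi(Z)=\lim_m\Phi^m(Z)$ exists for every tame $Z$.

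\begin{lem}\label{lin}
Let the family $Z+\theta\delta$, $\theta\in[0,1]$, be uniformly tame. Suppose that
\[
\delta_t=A_t+\int_0^t\big(g(Z_s+\delta_s)-g(Z_s)\big)\,ds,
\]
where $A$ is absolutely continuous and $A_0=0$. Then $V^m=\int_0^1\Phi^m(Z+\theta\delta)\,d\theta$ converges, uniformly in $t$ and in every $L^p$, to a process $V$ satisfying \eqref{V}, and
\[
\delta_t=\int_0^te^{V_t-V_s}\,dA_s .
\]
The constants and the speed of convergence depend on $Z$ and $\delta$ only through the tameness bounds.
\end{lem}
\begin{proof}
The assertions on $V$ follow from Lemma \ref{reg}(b) and Jensen's inequality. We have $d\delta=\delta\,dV^m+dA+E^m\,dt$, where $E^m=(g-g^m)(Z+\delta)-(g-g^m)(Z)$. Solve this linear equation and let $m\to\infty$, using \eqref{moll}.
\end{proof}

\begin{prop}\label{wp}
Equation \eqref{Y} has exactly one adapted solution $Y$ for which $Y-B$ is admissible. It is the limit of the solutions $Y^m$ with drift $g^m$.
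\end{prop}
\begin{proof}
Apply Girsanov's theorem with $\psi=-\int_0^\cdot g^m(B)$. Under the new measure $B$ has the law of $Y^m$. So by Lemma \ref{reg}(a) the processes $Y^m-B$, and their convex combinations, are uniformly admissible. Use Lemma \ref{lin} with $Z=Y^l$, $\delta=Y^m-Y^l$ and $A'=(g^m-g)(Y^m)-(g^l-g)(Y^l)$. By \eqref{moll}, $Y^m$ converges uniformly in $t$, in every $L^p$, to some $Y$. Fatou's lemma and lower semicontinuity of $\|\cdot\|_\HH$ show that $Y-B$ is admissible. To see that $Y$ solves \eqref{Y}, replace $g^m$ and $g$ by a fixed $g^l$ and use \eqref{moll}. Uniqueness is Lemma \ref{lin} with $A=0$.
\end{proof}

We always work with this solution. Admissibility is automatic if $H\le1/2$, and also, by Fernique's theorem, if $g$ is H\"older continuous of order greater than $1-\gamma$. In these cases Proposition \ref{wp} is contained in \cite{NO}. For discontinuous drifts and $H>1/2$, see also \cite{MN,BLL,SM}.

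Define
\[
J_t=\sigma(X_1)\exp\big(\Phi_1(Y)-\Phi_t(Y)\big).
\]
This process is continuous, and $\|J\|_\infty$ and $\|1/J\|_\infty$ have all moments. Under the assumptions of \cite{N}, it is the Malliavin derivative of $X_1$ and $\mathcal Y_t=-g'(Y_t)J_t$; see \cite[Section 2.2]{N}. We use this identity to define $\mathcal Y$ whenever $g\in W^1_{\rm loc}$.

\begin{lem}\label{weight}
There is a continuous, bounded, integrable function $\rho>0$ such that
\[
\int_0^1\E\big(J_t^2f(Y_t)\big)\,dt=\int_\R f(x)\rho(x)\,dx\qquad\text{for all Borel }f\ge0 .
\]
For each compact interval $K$ there is $c_K>0$ such that, for all $f\ge0$ and all $S\subset[0,1]$ of measure at least $1/2$,
\begin{equation}\label{low}
\int_S\E\big(J_t^2f(Y_t)\big)\,dt\ge c_K\int_Kf(x)\,dx .
\end{equation}
\end{lem}
\begin{proof}
Replace $J$ by its dyadic step approximation $J^{(j)}$. By Lemma \ref{occ} the resulting linear functional of $f$ is bounded on $W^{-\gamma}$. So it has a density in $W^\gamma$, which is bounded and continuous. By \eqref{L1} the replacement costs at most $c\,\|\sup_t|J_t^2-(J_t^{(j)})^2|\|_2\|f\|_{L^1}$. Hence the densities converge uniformly, which gives $\rho$.

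For \eqref{low} we may assume that $f$ is integrable and supported in $K$. Let $\Lambda=\int_Sf(Y_t)\,dt$, and let $\mathcal E$ be the density under which $Y$ is an fBm. The density of $B_t$ is bounded below on $K$ for $t\in[1/4,1]$. Thus
\[
c\|f\|_{L^1}^2\le(\E\,\mathcal E\Lambda)^2\le\E\big(\Lambda\min_tJ_t^2\big)\,\E\big(\Lambda\mathcal E^2\|1/J\|_\infty^2\big).
\]
The last factor is at most $c'\|f\|_{L^1}$ by \eqref{L1}. This proves \eqref{low}, and hence $\rho>0$.
\end{proof}

\section{The degenerate case}
For irregular coefficients, the commutativity condition $a'\sigma=a\sigma'$ takes the following form.

\begin{prop}
The following are equivalent: {\rm(a)} $a/\sigma$ is almost everywhere constant; {\rm(b)} $e_n=0$ for all $n$; {\rm(c)} $\liminf_nn^{H+1/2}e_n^*=0$.
\end{prop}
\begin{proof}
Under (a), $g$ equals a constant $b$ almost everywhere. Since $Y$ is tame, it spends no time in a given null set. So $X_1=\vartheta^{-1}(b+B_1)$, which gives (b). Clearly (b) implies (c). If (a) fails, then (c) fails by Theorem \ref{main} below.
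\end{proof}

\section{The non-degenerate case}
For an fBm on $\R$ let
\[
Q(s,t)=\Cov(B_s,B_t\mid B_k,\ k\in\Z).
\]
An explicit formula is \eqref{Qformula} in the Appendix. With $q=Q$, define
\begin{equation}\label{Psi}
\Psi(y)=\int_0^1\!\!\int_\R e^{-y^2|t-s|^{2H}/2}\big(1-e^{-y^2q(s,t)}\big)\,dt\,ds,\qquad\hat\varphi(y)=\frac{\sqrt{\Psi(y)}}{|y|}.
\end{equation}
By Lemma \ref{kernel} below this defines a real even function $\varphi\in L^1\cap L^2$ with $\int\varphi=|\zeta(-2H)|^{1/2}$. Put
\[
\varphi_n(x)=n^H\varphi(n^Hx),\qquad\partial_nf=(f*\varphi_n)',\qquad
N_n^2=1+\int_\R\frac{\xi^2|\hat g_1(\xi)|^2}{(1+n^{-H}|\xi|)^{2+1/H}}\,d\xi .
\]

\begin{thm}\label{main}
Let $H\in(0,1)$, assume {\rm(A1)--(A3)}, and suppose that $a/\sigma$ is not almost everywhere constant. Then, as $n\to\infty$,
\begin{equation}\label{exact}
e_n^2=(1+o(1))\,n^{-2H-1}\int_\R|\partial_ng(x)|^2\rho(x)\,dx .
\end{equation}
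Moreover, there are $c,c'>0$ such that for all $n$,
\begin{equation}\label{order}
c\,n^{-H-1/2}N_n\le e_n^*\le e_n\le c'\,n^{-H-1/2}N_n .
\end{equation}
\end{thm}

The hypotheses of the theorem are in force in the following corollaries.

\begin{cor}\label{sob}
If $a\in W^1_{\rm loc}$, then
\[
\lim_{n\to\infty}n^{2H+1}e_n^2=|\zeta(-2H)|\int_0^1\E|\mathcal Y_t|^2dt\in(0,\infty).
\]
If $a\notin W^1_{\rm loc}$, then $n^{H+1/2}e_n^*\to\infty$.
\end{cor}
\begin{proof}
In the first case $g'\in L^\infty+L^2$. Hence $\partial_ng\to|\zeta(-2H)|^{1/2}g'$ in $L^2(\rho\,dx)$, and $\int(g')^2\rho=\int_0^1\E|\mathcal Y_t|^2dt$. In the second case $N_n\to\infty$ by monotone convergence.
\end{proof}

\begin{cor}\label{jump}
Let $a$ be Lipschitz on each component of $\R\setminus\{z_1,\dots,z_k\}$. Then
\[
\lim_{n\to\infty}n^{1+H}e_n^2=\tau_H\sum_{i=1}^k\Big(\frac{a(z_i+)-a(z_i-)}{\sigma(z_i)}\Big)^2\rho(\vartheta(z_i)),
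\]
where
\[
\tau_H=\frac1{\sqrt{2\pi}}\int_0^1\!\!\int_\R\Big(\sqrt{|t-s|^{2H}+2Q(s,t)}-|t-s|^H\Big)\,dt\,ds>0 .
\]
\end{cor}
\begin{proof}
Let $b_i$ be the jump of $g$ at $\vartheta(z_i)$. Then $\partial_ng=\sum_ib_i\varphi_n(\cdot-\vartheta(z_i))+O(1)$ uniformly. Since $\rho$ is continuous, bounded and integrable, the formula holds with $\tau_H=\|\varphi\|_{L^2}^2=(2\pi)^{-1}\int\Psi(y)y^{-2}dy$. Now use $\int_\R(e^{-uy^2/2}-e^{-vy^2/2})y^{-2}dy=\sqrt{2\pi}(\sqrt v-\sqrt u)$.
\end{proof}

\begin{cor}\label{besov}
Let $0<s<1$. Then $e_n^*=O(n^{-1/2-sH})$ if and only if $a$ belongs locally to $B^s_{2,\infty}$.
\end{cor}
\begin{proof}
By a dyadic decomposition, $N_n=O(n^{H(1-s)})$ holds if and only if $\int_{R\le|\xi|\le2R}|\hat g_1|^2=O(R^{-2s})$ as $R\to\infty$. This is the condition $g_1\in B^s_{2,\infty}$.
\end{proof}

\subsection{Remarks}
(i) We have $1-\gamma<1/2$ for every $H$. Hence (A3) is automatic for $a\in W^1_{\rm loc}$ and for piecewise Lipschitz $a$. The exponent $1-\gamma$ is the one in the well-posedness results of \cite{NO,CG}, but it is measured here on the Sobolev scale.

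(ii) For $H=1/2$, $Q$ is the covariance of independent Brownian bridges. Then $|\zeta(-1)|=1/12$ is the classical constant of \cite{CC}. Moreover $\tau_{1/2}=(13\sqrt2-15\log(1+\sqrt2))/(45\sqrt\pi)$, which is the constant found in \cite{IP} for the optimal estimation of Brownian occupation times.

(iii) The theorem does not cover the endpoint $\alpha=1-\gamma$, and in particular not all measurable drifts at $H=1/2$. Nor does it cover drifts that are irregular on an unbounded set. For general deterministic nodes it gives the order and not the constant. We make no claim about adaptively chosen nodes, and we do not construct an implementable scheme attaining \eqref{exact}.

\subsection{A coupling of the noise}
Let $b\in C^\infty(\R)$ be positive on $(0,1)$ and zero elsewhere. Let $Q^\circ$ be the covariance of $\sum_{k\in\Z}b(t-k)B^{(k)}_{t-k}$, where the $B^{(k)}$ are independent fBms on $[0,1]$. Its reproducing kernel Hilbert space consists of the functions $h=\sum_k(bh_k)(\cdot-k)$, with squared norm $\sum_k\|h_k\|_\HH^2$. The summands live on disjoint intervals, so the Slobodeckij form of the Sobolev norm gives
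\[
|h|_{r/2}^2\le c\sum_k|bh_k|_{r/2}^2\le c'\sum_k\|h_k\|^2_\HH .
\]
Also $h$ vanishes on $\Z$, and the space of $Q$ consists of the Cameron--Martin functions that vanish on $\Z$. After multiplying $b$ by a small constant, the space of $Q^\circ$ therefore embeds contractively into that of $Q$. By Aronszajn's inclusion theorem \cite{Ar}, this means that
\[
Q^\circ\preceq Q\preceq R_H .
\]
We treat two settings simultaneously. In both, $q_n$ is a covariance on $[0,n]$ with $q_n\preceq R_H$.
\begin{itemize}
\item[(I)] $q=Q$, $S_n=[0,1]$ and $q_n(s,t)=\Cov(B_s,B_t\mid B_1,\dots,B_n)$.
\item[(II)] $q=Q^\circ$, $S_n$ is any union of cells $[i/n,(i+1)/n]\subset[0,1]$, and $q_n(s,t)=1_{S_n}(s/n)Q^\circ(s,t)$.
\end{itemize}
Setting (I) will give \eqref{exact}, and setting (II) the lower bound in \eqref{order}. In each setting $\Psi$, $\varphi$ and $\partial_n$ are defined from $q$ by \eqref{Psi}. The next lemma is proved in the Appendix.

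\begin{lem}\label{kernel}
In both settings the following hold.
\begin{itemize}
\item[\rm(a)] The kernel $q$ is continuous, $q(s+1,t+1)=q(s,t)$, $q(s,s)>0$ for $s\notin\Z$, and $|q(s,t)|\le c(1+|t-s|)^{-r-1}$.
\item[\rm(b)] With $d_n(t)=1+\min(t,n-t)$, we have $|q_n(s,t)-1_{S_n}(s/n)q(s,t)|\le c(d_n(s)d_n(t))^{-1-H}$.
\item[\rm(c)] We have $\varphi\in L^1\cap L^2$ and $\hat\varphi(y)\asymp(1+|y|)^{-1-\gamma}$. The function $\mu(y)=y\hat\varphi(y)$ is Lipschitz, and $|y|^{1/H}\Psi(y)\to\Psi_\infty:=\int_\R e^{-|w|^{2H}/2}dw$ as $|y|\to\infty$.
\end{itemize}
In setting {\rm(I)}, $\hat\varphi(0)^2=|\zeta(-2H)|$.
\end{lem}

Thus $\|\partial_ng_0\|_\infty\le c$ and $1+\|\partial_ng_1\|_{L^2}\asymp N_n$. By \eqref{L1},
\begin{equation}\label{energy}
\Big\|\int_I(\partial_ng)^2(B_t)\,dt\Big\|_p\le c|I|^{(1-H)/2}N_n^2 .
\end{equation}

Let $\tilde B$ and $\bar B$ be independent fBms on $[0,1]$. On an extension of the probability space write $\bar B=M^n+U^n$ for each $n$. Here $M^n$ and $U^n$ are independent continuous centered Gaussian processes, $U^n$ has covariance $n^{-2H}q_n(ns,nt)$, and the whole family $(M^n,U^n)_n$ is independent of $\tilde B$. Put
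\[
B=\frac{\tilde B+M^n+U^n}{\sqrt2},\qquad B^n=\frac{\tilde B+M^n-U^n}{\sqrt2}.
\]
Both are fBms, and $B$ does not depend on $n$. They agree at the points $i/n$ and outside $S_n$, and
\begin{equation}\label{cross}
\E B_sB^n_t=R_H(s,t)-n^{-2H}q_n(ns,nt).
\end{equation}
We use the filtration of $\tilde B$, enlarged initially by all $M^n$ and $U^n$. Both $B$ and $B^n$ are adapted to it. If $\psi$ is admissible, Girsanov's theorem for $\tilde B+\sqrt2\psi$ yields a measure under which the \emph{pair} $(B+\psi,B^n+\psi)$ has the original law of $(B,B^n)$.

For a function $f$ put $A^f_t=\int_0^t(f(B_s)-f(B^n_s))\,ds$.

\begin{lem}\label{size}
Let $I\subset[0,1]$ be an interval, and let $\varepsilon$ be deterministic with $|\varepsilon|\le1_I$. For Lipschitz $f$,
\begin{equation}\label{pis}
\Big\|\int\varepsilon\,dA^f\Big\|_p\le cn^{-r/2}\Big\|\Big(\int_If'(B_t)^2dt\Big)^{1/2}\Big\|_p .
\end{equation}
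Moreover,
\begin{equation}\label{Ag}
\Big\|\int\varepsilon\,dA^g\Big\|_p\le c|I|^{(1-H)/4}n^{-r/2}N_n .
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{kernel}(a),(b) and Schur's test, the covariance operator of $U^n$ on $L^2(0,1)$ has norm at most $cn^{-r}$. We use the rotation argument of Maurey and Pisier \cite{Pi}. By \eqref{cross}, $(B,B^n)$ has the law of $(M^n+U,M^n+U')$, where $U,U'$ are independent copies of $U^n$, independent of $M^n$. Put $U^\theta=U\sin\theta+U'\cos\theta$. Then $\int\varepsilon\,dA^f$ has the law of
\[
\int_0^{\pi/2}\!\!\int_I\varepsilon_tf'(M^n_t+U^\theta_t)\,\partial_\theta U^\theta_t\,dt\,d\theta .
\]
For fixed $\theta$, the process $\partial_\theta U^\theta$ is a copy of $U^n$, independent of the fBm $M^n+U^\theta$. The inner integral is thus conditionally Gaussian, and \eqref{pis} follows.

Split $g_1$ at frequency $n^H$. Then $\|(g_1^\flat)'\|_{L^2}\le cN_n$ and $|g_1^\sharp|_{-\gamma}\le cn^{-r/2}N_n$. To obtain \eqref{Ag}, apply \eqref{pis} to $g_0$, apply \eqref{pis} and \eqref{L1} to $g_1^\flat$, and apply Lemma \ref{occ} to $g_1^\sharp(B)$ and $g_1^\sharp(B^n)$ separately.
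\end{proof}

\subsection{The Gaussian quadratic form}

\begin{prop}\label{quad}
Let $I,I'\subset(0,1)$ be compact intervals, and let $G$ be a square integrable function of $(\tilde B,\bar B)$. In both settings,
\[
n^r\,\E\big(G\,A^g_IA^g_{I'}\big)=2\,\E\Big(G\int_{I\cap I'\cap S_n}(\partial_ng)^2(B_t)\,dt\Big)+o(N_n^2).
\]
\end{prop}
\begin{proof}
(i) \emph{Reductions.} By \eqref{energy} and \eqref{Ag}, the two terms to be compared are $O(\|G\|_2N_n^2)$. By density it suffices to treat $G=e^{i\Theta}$, where $\Theta$ is a real linear combination of finitely many values of $\tilde B$ and $\bar B$. For the same reason we may replace $\Theta$ by $\Theta_n$, obtained by rounding these times to multiples of $1/n$. Then $\Theta_n$ is a function of $(\tilde B,M^n)$ with bounded variance. Constants may now depend on $\Theta$, $I$ and $I'$.

Let $\chi\in C_c^\infty$ equal $1$ on $[-1,1]$, and put $h_R=(1-\chi(\cdot/R))g$. For large $R$ these functions are uniformly Lipschitz and vanish on $[-R,R]$. By \eqref{pis}, $n^{r/2}\|A_I^{h_R}\|_p\to0$ as $R\to\infty$, uniformly in $n$. Also $\partial_nh_R$ is bounded uniformly in $n$ and $R$, and tends to zero on $(-R,R)$ as $n\to\infty$. Finally $\|\partial_n(g-h_R)\|_{L^2}\le c_RN_n$. It is therefore enough to prove the formula for $f\in L^2$ in place of $g$, with an error $o(1)\|\partial_nf\|_{L^2}^2$, where the $o(1)$ does not depend on $f$. By density we take $f$ to be a Schwartz function.

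(ii) \emph{Fourier representation.} For $\xi,\eta\ne0$ put $z=\xi-\eta$, $x=n^{-H}\xi$ and $y=n^{-H}\eta$. For $s\in I$ and $t\in I'$ let
\[
v=\Var(\Theta_n+\xi B_s-\eta B_t),\qquad v'=\Var(\Theta_n+\xi B_s-\eta B^n_t)=v+2xy\,q_n(ns,nt).
\]
Put $v_n(s)=\Var(\Theta_n+zB_s)$ and
\[
K_n(\xi,\eta)=n\int_I\int_{I'}\big(e^{-v/2}-e^{-v'/2}\big)\,dt\,ds,\qquad k_n(z)=\int_{I\cap I'\cap S_n}e^{-v_n(s)/2}ds .
\]
The symmetry $U^n\mapsto-U^n$ exchanges $B$ and $B^n$ and fixes $\Theta_n$. Also $\widehat{\partial_nf}(\xi)=in^H\mu(x)\hat f(\xi)$. By Fourier inversion, the error to be estimated is therefore
\[
\frac2{(2\pi)^2}\iint\widehat{\partial_nf}(\xi)\,\overline{\widehat{\partial_nf}(\eta)}\,\Big(\frac{K_n(\xi,\eta)}{\mu(x)\mu(y)}-k_n(z)\Big)\,d\xi\,d\eta .
\]
Let $D_n(z)$ be the supremum of the modulus of the bracket over all $\xi,\eta\neq0$ with $\xi-\eta=z$. By the Cauchy--Schwarz inequality it remains to show that $\int D_n(z)\,dz\to0$.

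(iii) \emph{An integrable bound.} Write $t=s+u/n$. Keeping only the components in $\tilde B$, and using \eqref{lnd2} and the fact that $s,t$ are bounded away from zero, we get
\[
\min(v,v')\ge\tfrac14\Var(\xi B_s-\eta B_t)-c\ge c'z^2+c'(x^2+y^2)|u|^{2H}-c .
\]
Since $|u|\le n$ and $d_n(ns),d_n(nt)\ge cn$, Lemma \ref{kernel} gives $|q_n(ns,nt)|\le c(1+|u|)^{-r-1}$. Hence
\begin{equation}\label{dom}
|e^{-v/2}-e^{-v'/2}|\le c\,e^{-c'z^2-c'(x^2+y^2)|u|^{2H}}\min\big(1,|xy|(1+|u|)^{-r-1}\big),
\end{equation}
and consequently
\[
|K_n(\xi,\eta)|\le ce^{-c'z^2}\min\big(|xy|,(|x|+|y|)^{-1/H}\big).
\]
If $\max(|x|,|y|)\le2+|z|$, then $|\mu(x)\mu(y)|\ge c|xy|(3+|z|)^{-2-2\gamma}$. Otherwise $|x|,|y|\ge2$, because $|x-y|\le|z|$, and then $|\mu(x)\mu(y)|\ge c(|x|+|y|)^{-1/H}$. Also $k_n(z)\le ce^{-c'z^2}$. Thus $D_n(z)\le ce^{-c'z^2}$.

(iv) \emph{Convergence for fixed $z$.} Take any sequence $\eta=\eta_n$, with $\xi=\eta+z$. It suffices to show that the bracket tends to zero when $y$ has a limit $y_*\in[-\infty,\infty]$. Note that $x-y\to0$. Since $R_H$ is H\"older continuous of order $\min(2H,1)$,
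\begin{equation}\label{vexp}
v=v_n(s)+y^2|u|^{2H}+O\big(|y||u|^H\,|u/n|^{\min(H,1-H)}\big).
\end{equation}
The integrand of $K_n$ with respect to $du\,ds$ is $e^{-v/2}(1-e^{-xy\,q_n(ns,ns+u)})1_{I'}(s+u/n)$.

Suppose first that $y_*$ is finite. By \eqref{dom}, \eqref{vexp}, Lemma \ref{kernel}(b) and dominated convergence,
\[
\frac{K_n}{xy}=\int_{I\cap I'\cap S_n}e^{-v_n(s)/2}F(ns)\,ds+o(1),\qquad
F(\tau)=\int_\R e^{-y_*^2|u|^{2H}/2}\,\frac{1-e^{-y_*^2q(\tau,\tau+u)}}{y_*^2}\,du,
\]
where the quotient means $q(\tau,\tau+u)$ if $y_*=0$. The function $F$ is bounded and $1$-periodic, with mean $\hat\varphi(y_*)^2$. The functions $v_n$ are equicontinuous, and $S_n$ is a union of cells. Averaging over each cell gives $K_n/(xy)=\hat\varphi(y_*)^2k_n(z)+o(1)$. This is the claim, since $\mu(x)\mu(y)/(xy)\to\hat\varphi(y_*)^2>0$.

Now let $|y|\to\infty$, and substitute $u=|y|^{-1/H}w$. By \eqref{dom} the integrand of $|y|^{1/H}K_n$ is dominated by $ce^{-c'|w|^{2H}}$. For fixed $w$, \eqref{vexp} gives $v=v_n(s)+|w|^{2H}+o(1)$. For $s\notin S_n$ the integrand vanishes. For $s\in I\cap S_n$ with $\operatorname{dist}(ns,\Z)\ge\epsilon$, Lemma \ref{kernel}(a),(b) shows that $xy\,q_n(ns,ns+u)\to\infty$ uniformly. The remaining $s$ have measure at most $2\epsilon$. Hence $|y|^{1/H}K_n=\Psi_\infty k_n(z)+o(1)$. Since $|y|^{1/H}\mu(x)\mu(y)\to\Psi_\infty$, the claim follows again.

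Thus $D_n(z)\to0$ for every $z$, and (iii) allows us to integrate.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
From now on, $Y^n$ and $X^n$ denote the solutions of \eqref{Y} and \eqref{sde} with driving noise $B^n$.

\begin{prop}\label{couple}
In both settings,
\[
n^r\,\E|X_1-X_1^n|^2=2\int_{S_n}\E\big(J_t^2(\partial_ng)^2(Y_t)\big)\,dt+o(N_n^2).
\]
\end{prop}
\begin{proof}
(i) \emph{Linearization.} The processes $\psi=Y-B$ and $\psi^n=Y^n-B^n$ are adapted and have the same law, so they are uniformly admissible. Put
\[
\delta=\psi-\psi^n,\qquad\mathcal A_t=\int_0^t\big(g(B_s+\psi_s)-g(B^n_s+\psi_s)\big)\,ds .
\]
Then $\delta=\mathcal A+\int_0^\cdot(g(Y^n+\delta)-g(Y^n))$. The processes $Y^n+\theta\delta=B^n+(1-\theta)\psi^n+\theta\psi$ are tame, uniformly in $\theta$ and $n$. Let $V$ be given by Lemma \ref{lin}. Since $B_1=B_1^n$, we have $Y_1-Y_1^n=\delta_1$. As $(\vartheta^{-1})'=\sigma\circ\vartheta^{-1}$, it follows that
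\begin{equation}\label{rep}
X_1-X_1^n=\int_0^1J^n_t\,d\mathcal A_t,\qquad J_t^n=e^{V_1-V_t}\int_0^1\sigma\big(\vartheta^{-1}(Y_1^n+\theta\delta_1)\big)\,d\theta .
\end{equation}

Let $\tilde P$ be the Girsanov measure for $\tilde B+\sqrt2\psi$. It does not depend on $n$. Under $\tilde P$, the processes $(\tilde B+\sqrt2\psi,\bar B,Y,\mathcal A)$ have the original joint law of $(\tilde B,\bar B,B,A^g)$. So $\mathcal A$ satisfies \eqref{Ag}. Put $\epsilon_n=n^{-r/2}N_n$. By \eqref{signs} and \eqref{V},
\begin{equation}\label{vars}
\|[\mathcal A]_j\|_4\le c\,\epsilon_n,\qquad\|[J^n]_j\|_4\le c\,\big\|e^{2\|V\|_\infty}[V]_j\big\|_4\le c\,2^{-\kappa j}.
\end{equation}

(ii) \emph{Convergence of the weights.} We claim that $J_t^n\to J_t$ in every $L^p$, for each $t$. Since $q_n$ is uniformly bounded, $\int_0^1|B_s-B_s^n|\,ds\to0$ in $L^p$. By \eqref{moll}, also $\int_0^1|g(B_s)-g(B_s^n)|\,ds\to0$. So the total variation of $\mathcal A$ tends to zero in $L^p$, and by Lemma \ref{lin} so does $\|\delta\|_\infty$. Now $Y^n+\theta\delta-Y=B^n-B-(1-\theta)\delta$. For fixed $m$, the process $V^m$ of Lemma \ref{lin} therefore converges to $\Phi^m(Y)$ as $n\to\infty$. The convergence $V^m\to V$ is uniform in $n$, so $V\to\Phi(Y)$. Together with \eqref{V} this proves the claim.

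(iii) \emph{Freezing the weights.} Let $t_k=k2^{-j}$, $I_k=[t_k,t_{k+1}]$ and $\mathcal R_j=\sum_{k=0}^{2^j-1}J^n_{t_k}\mathcal A_{I_k}$. These sums converge to the integral in \eqref{rep}, and $|\mathcal R_j-\mathcal R_{j-1}|\le[J^n]_j[\mathcal A]_j$. By \eqref{vars},
\[
\|X_1-X_1^n-\mathcal R_j\|_2\le c2^{-\kappa j}\epsilon_n .
\]
In particular $\|X_1-X_1^n\|_2\le c\epsilon_n$. For fixed $j\ge2$, replace $J^n$ by $J$ using (ii), and drop the first and last intervals using \eqref{Ag}. With $\mathcal R_j'=\sum_{k=1}^{2^j-2}J_{t_k}\mathcal A_{I_k}$ we obtain
\begin{equation}\label{freeze}
\lim_{j\to\infty}\limsup_{n\to\infty}\ \epsilon_n^{-1}\|X_1-X_1^n-\mathcal R'_j\|_2=0 .
\end{equation}

(iv) \emph{Conclusion.} The pair $(\tilde B+\sqrt2\psi,\bar B)$ determines $Y$, hence $\psi=\int_0^\cdot g(Y)$, and hence $(\tilde B,\bar B)$. So $G=J_{t_k}J_{t_l}\,dP/d\tilde P$ is a function of this pair. It is square integrable under $\tilde P$ and does not depend on $n$. Apply Proposition \ref{quad} under $\tilde P$ to $G$, $I_k$ and $I_l$, and sum over $k$ and $l$. For fixed $j$ this gives
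\[
n^r\,\E|\mathcal R_j'|^2=2\sum_{k=1}^{2^j-2}\E\Big(J_{t_k}^2\int_{I_k\cap S_n}(\partial_ng)^2(Y_t)\,dt\Big)+o(N_n^2).
\]
By \eqref{energy} for the tame process $Y$, the sum differs from $\int_{S_n}\E(J_t^2(\partial_ng)^2(Y_t))\,dt$ by at most
\[
cN_n^2\Big(\Big\|\sup_{|t-s|\le2^{-j}}|J_t^2-J_s^2|\Big\|_2+2^{-j(1-H)/2}\Big).
\]
The bracket tends to zero as $j\to\infty$. In view of \eqref{freeze}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that in both settings, for large $n$ and all $S\subset[0,1]$ of measure at least $1/2$,
\begin{equation}\label{two}
cN_n^2\le\int_S\E\big(J_t^2(\partial_ng)^2(Y_t)\big)\,dt\le c'N_n^2 .
\end{equation}
The upper bound follows from \eqref{energy}. For the lower bound, choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi g_1=g_1$. Choose a compact interval $K\supset\operatorname{supp}\chi$ on which $g$ is not almost everywhere constant. The symbol $in^H\mu(n^{-H}\xi)$ of $\partial_n$ is Lipschitz uniformly in $n$. Taking Fourier transforms and using Young's inequality, we get
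\[
\|\partial_ng_1-\chi\partial_ng_1\|_{L^2}=\|\partial_n(\chi g_1)-\chi\partial_ng_1\|_{L^2}\le c\|g_1\|_{L^2}\int|\xi\hat\chi(\xi)|\,d\xi .
\]
Since $\partial_ng_0$ is uniformly bounded, this yields $\|\partial_ng\|_{L^2(K)}\ge cN_n-c'$. Moreover $\partial_ng\to\hat\varphi(0)g'$ in the sense of distributions, so $\liminf_n\|\partial_ng\|_{L^2(K)}>0$. These two bounds give $\|\partial_ng\|_{L^2(K)}\ge cN_n$ for large $n$. Now \eqref{two} follows from \eqref{low}.

In setting (I), $B$ and $B^n$ agree at the points $i/n$, and by \eqref{cross} their conditional cross-covariance given these values is zero. They are thus conditionally independent and identically distributed, and $\E|X_1-X_1^n|^2=2e_n^2$. Proposition \ref{couple}, Lemma \ref{weight} and \eqref{two} give \eqref{exact} and the upper bound in \eqref{order}.

Finally, choose for each $n$ arbitrary nodes $t_1,\dots,t_n$. Use setting (II) with $2n$ cells, and let $S_{2n}$ be the union of the cells with no node in their interior. It has measure at least $1/2$. The noises $B$ and $B^{2n}$ agree at all nodes, so $X_1$ and $X_1^{2n}$ have the same conditional expectation given the values there. For large $n$ it follows that
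\[
2e(t_1,\dots,t_n)\ge\|X_1-X_1^{2n}\|_2\ge cn^{-r/2}N_{2n}\ge cn^{-r/2}N_n .
\]
The sequence of node sets was arbitrary and $c$ does not depend on it. This proves the lower bound in \eqref{order} for large $n$. As $e_n^*$ is non-increasing, it holds for all $n$ after decreasing $c$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{kernel}}
In setting (II), parts (a) and (b) are immediate. In setting (I) we use the classical spectral formula for interpolation on a lattice; compare \cite{St,BU}.

(i) The fBm on $\R$ has the representation $B_t=\int(e^{i\lambda t}-1)\,dZ(\lambda)$, with spectral density $c_H|\lambda|^{-r}$ and $c_H=\Gamma(r)\sin(\pi H)/(2\pi)$. Put
\[
f_k(\theta)=c_H|\theta+2\pi k|^{-r},\quad\Sigma=\sum_{k\in\Z}f_k,\quad u_k(t)=e^{2\pi ikt}-1,\quad w_t=\sum_{k\ne0}f_ku_k(t),
\]
and
\[
p_t(\theta)=\frac1\Sigma\sum_kf_ke^{i(\theta+2\pi k)t}=e^{i\theta t}\Big(1+\frac{w_t}\Sigma\Big).
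\]
On $0<|\theta|\le\pi$ we have $|(1/\Sigma)^{(l)}(\theta)|\le c_l|\theta|^{r-l}$. Consider a $2\pi$-periodic function of the form $F_1+F_2/\Sigma$, with $F_1,F_2$ smooth on $(-2\pi,2\pi)$. Its Fourier coefficients are $O(|k|^{-r-1})$. Indeed, cut $F_2/\Sigma$ smoothly at $|\theta|\approx1/|k|$, estimate the inner part directly, and integrate the rest by parts four times.

This applies to $p_t$, uniformly in $t\in[0,1]$. Since $p_{t+1}=e^{i\theta}p_t$ and $p_t(0)=1$, we have for all $t$
\[
p_t(\theta)=\sum_k\ell_k(t)e^{ik\theta},\qquad|\ell_k(t)|\le c(1+|k-t|)^{-r-1},\qquad\sum_k\ell_k(t)=1 .
\]
Let $m_t=\sum_k\ell_k(t)B_k$. Then $B_t-m_t=\int(e^{i\lambda t}-p_t(\lambda))\,dZ(\lambda)$. Periodizing the spectral integral shows that this is orthogonal to every $B_k$. So $m_t=\E(B_t\mid B_k,k\in\Z)$, and
\begin{equation}\label{Qformula}
Q(s,t)=\int_{-\pi}^\pi\omega_{s,t}(\theta)\,d\theta,\qquad
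\omega_{s,t}=e^{i\theta(t-s)}\Big(\sum_{k\ne0}f_ku_k(t)\overline{u_k(s)}-\frac{w_t\overline{w_s}}\Sigma\Big).
\end{equation}
The function $\omega_{s,t}$ is a periodization, it has the form just considered, and $\omega_{s,t+1}=e^{i\theta}\omega_{s,t}$. This gives the decay in (a). Continuity and periodicity of $Q$ are clear. Also $\omega_{s,s}$ is continuous and nonnegative, with $\omega_{s,s}(0)>0$ for $s\notin\Z$. This proves (a).

Summing the Fourier series of $\omega_{s,t}$ at zero, we find
\[
\int_0^1\!\!\int_\R Q(s,t)\,dt\,ds=2\pi\int_0^1\!\!\int_0^1\omega_{s,t}(0)\,dt\,ds=2\pi\sum_{k\neq0}f_k(0)=\frac{2\Gamma(r)\sin(\pi H)\zeta(r)}{(2\pi)^r}.
\]
By the functional equation of $\zeta$ this equals $|\zeta(-2H)|$. The left-hand side is $\hat\varphi(0)^2$, see (iii).

(ii) The kernel $q_n-Q$ is the covariance of $m_t-\E(m_t\mid B_1,\dots,B_n)$. Approximating each $B_k$ with $k\notin[0,n]$ by $B_0$ or $B_n$, we bound the $L^2$-norm of this variable by
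\[
\sum_{k\notin[0,n]}|\ell_k(t)|\operatorname{dist}(k,[0,n])^H\le c\,d_n(t)^{H-r}=c\,d_n(t)^{-1-H}.
\]
This proves (b).

(iii) We prove (c) in both settings. Put $v_\theta=|t-s|^{2H}+2\theta q(s,t)$ for $\theta\in[0,1]$. Since $0\preceq q\preceq R_H$,
\[
-4q(s,t)\le q(s,s)+q(t,t)-2q(s,t)\le|t-s|^{2H},
\]
so $v_\theta\ge|t-s|^{2H}/2$. Write $\mathcal M(F)=\int_0^1\int_\R F\,dt\,ds$. Then
\[
\Psi(y)=\mathcal M\big(e^{-y^2v_0/2}-e^{-y^2v_1/2}\big)=y^2\int_0^1\mathcal M\big(q\,e^{-y^2v_\theta/2}\big)\,d\theta .
\]
We have $|q|v_\theta\le c(1+|t-s|)^{-2}$. So the second form shows that $\Psi(y)/y^2$ is $C^1$ on $\R$, with value $\mathcal M(q)$ at zero. In the first form substitute $t=s+|y|^{-1/H}w$. Since $q(s,s)>0$ almost everywhere, dominated convergence gives $|y|^{1/H}\Psi(y)\to\Psi_\infty$. Differentiating the first form gives $|y\Psi'(y)|\le c|y|^{-1/H}$.

It remains to see that $\Psi(y)/y^2$ is positive. Let $M$ be a centered Gaussian process with covariance $R_H-q$, and let $L_t=\exp(iyM_t-y^2q(t,t)/2)$. Then $\Pi(s,t):=e^{-y^2v_1/2}=\E L_s\overline{L_t}$ is positive semidefinite. For the periodic kernels at hand, $\mathcal M(F)=\lim_{N\to\infty}N^{-1}\iint_{[0,N]^2}F$. So $\mathcal M$ is monotone with respect to $\preceq$. By Schur's product theorem,
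\[
\frac{\Psi(y)}{y^2}=\sum_{k\ge1}\frac{y^{2k-2}}{k!}\mathcal M(q^k\Pi)\ge\mathcal M(q\Pi)\ge\mathcal M(Q^\circ\Pi)>0,
\]
where the last step uses that $Q^\circ\Pi$ is pointwise nonnegative, and positive on $(0,1)^2$.

Thus $\hat\varphi$ is $C^1$, $\hat\varphi(y)\asymp(1+|y|)^{-1-\gamma}$ and $|\hat\varphi'(y)|\le c(1+|y|)^{-2-\gamma}$. So $\mu'$ is bounded. Also $\hat\varphi\in W^1$, which implies $\varphi\in L^1\cap L^2$. \qed

\subsection{Proof of Lemma \ref{reg}(a) for $H>1/2$}
Put $\langle u\rangle_I^2=\int_I\int_I|u(s)-u(t)|^2|s-t|^{-2H}ds\,dt$. Then $\|h\|_\HH^2\le c\|h'\|_\infty^2+c\langle h'\rangle^2_{[0,1]}$, and the Cameron--Martin norm on $\R$ is a constant multiple of $\langle h'\rangle_\R$. We must show that $\langle g^m(B)\rangle^2_{[0,1]}$ has all exponential moments, uniformly in $m$.

(i) \emph{Level crossings.} Let
\[
\Lambda_\tau(x)=\int_0^{1-\tau}|B_{u+\tau}-B_u|\,1\{x\text{ lies between }B_u\text{ and }B_{u+\tau}\}\,du .
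\]
We claim that for each $\lambda$ there is $\tau_0>0$ such that
\begin{equation}\label{crossing}
\sup_{\tau\le\tau_0}\ \sup_{x\in\R}\ \E\exp\big(\lambda\tau^{-2H}\Lambda_\tau(x)\big)<\infty .
\end{equation}
Put $T=1/\tau$. After scaling, which only changes the level $x$, the variable $\tau^{-2H}\Lambda_\tau$ becomes $T^{H-1}\int_0^{T-1}L_u\,du$, where
\[
L_u=|B_{u+1}-B_u|\,1\{x\text{ lies between }B_u\text{ and }B_{u+1}\}.
\]
The integral over $[0,1]$ is at most $2\sup_{[0,2]}|B|$. By Jensen's inequality it suffices to bound $\E\exp(\nu\sum_{u\in\mathcal U}L_u)$ for every $\lambda$. Here $\nu=\lambda T^{H-1}$, which is at most $1$ for large $T$, and $\mathcal U\subset[1,T]$ is an arithmetic progression with difference $2$.

Let $u_1<\dots<u_p$ belong to $\mathcal U$, and put $u_0=0$. By \eqref{lnd}, the density of $(B_{u_k},B_{u_k+1}-B_{u_k})_{k\le p}$ at $(y_k,d_k)_{k\le p}$ is at most
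\[
c^p\prod_{k=1}^p(u_k-u_{k-1})^{-H}\exp\big(-c'\langle h'\rangle_\R^2\big),
\]
where $h$ is the Cameron--Martin function of least norm with these values. The constants in this step do not depend on $p$ or $x$.

Suppose that $x$ lies between $y_k$ and $y_k+d_k$ for all $k$. Then $h(z_k)=x$ for some $z_k\in[u_k,u_k+1]$. For $k<p$ let $I_k=[u_k,z_{k+1}]$. The function $h'$ has mean zero on $[z_k,z_{k+1}]$, which covers at least half of $I_k$. The Sobolev embedding $W^{H-1/2}\subset L^{1/(1-H)}$, in its scale-invariant Poincar\'e form on an interval, therefore gives
\[
|d_k|\le\|h'\|_{L^{1/(1-H)}(I_k)}\le c\langle h'\rangle_{I_k}.
\]
Each point belongs to at most two of the $I_k$. Also $|d_p|\le c\langle h'\rangle_\R$, because unit increments have variance one. Hence $\sum_kd_k^2\le c\langle h'\rangle^2_\R$. For fixed $d_k$, the variable $y_k$ ranges over an interval of length $|d_k|$. It follows that
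\[
\E\prod_{k=1}^p(e^{\nu L_{u_k}}-1)\le\prod_{k=1}^p\frac c{(u_k-u_{k-1})^H}\int_\R|w|(e^{\nu|w|}-1)e^{-c'w^2}dw\le\prod_{k=1}^p\frac{c\nu}{(u_k-u_{k-1})^H}.
\]
Now expand $\prod_{u\in\mathcal U}(1+(e^{\nu L_u}-1))$, and insert the factor $e^R\prod_ke^{-R(u_k-u_{k-1})/T}\ge1$ into each term. This gives
\[
\E\exp\Big(\nu\sum_{u\in\mathcal U}L_u\Big)\le e^R\sum_{p\ge0}\Big(c\nu\int_0^\infty v^{-H}e^{-Rv/T}dv\Big)^p=e^R\sum_{p\ge0}\big(c'\lambda R^{H-1}\big)^p .
\]
For large $R=R(\lambda)$ the series converges, which proves \eqref{crossing}.

(ii) \emph{Conclusion.} The functions $g_0^m$ are uniformly $\alpha$-H\"older. Choose $H'<H$ with $2\alpha H'>2H-1$. Then $\langle g_0^m(B)\rangle_{[0,1]}^2\le c\|B\|_{C^{H'}}^{2\alpha}$. Since $\alpha<1$, Fernique's theorem gives all exponential moments.

For $f=g_1^m$ write
\[
\langle f(B)\rangle_{[0,1]}^2=2\int_0^1\tau^{2H\alpha-2H}\,\Xi_\tau\,d\tau,\qquad
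\Xi_\tau=\tau^{-2H\alpha}\int_0^{1-\tau}|f(B_{u+\tau})-f(B_u)|^2du .
\]
Split $f$ at frequency $\tau^{-H}$, so that $\|(f^\flat)'\|_{L^2}^2\le c\tau^{2H\alpha-2H}$ and $\|f^\sharp\|^2_{L^2}\le c\tau^{2H\alpha}$. By the Cauchy--Schwarz inequality,
\[
\Xi_\tau\le3\int_\R\tau^{2H-2H\alpha}(f^\flat)'(x)^2\cdot\tau^{-2H}\Lambda_\tau(x)\,dx+6\int_0^1\tau^{-2H\alpha}f^\sharp(B_u)^2du .
\]
For the first term use Jensen's inequality and \eqref{crossing}. In the second, the function $\tau^{-2H\alpha}(f^\sharp)^2$ is bounded in $L^1$, so Lemma \ref{occ} and \eqref{jn} apply. Hence for each $\lambda$ there is $\tau_0>0$ with $\sup_m\sup_{\tau\le\tau_0}\E e^{\lambda\Xi_\tau}<\infty$. For $\tau>\tau_0$, the variable $\Xi_\tau$ is bounded by a constant, since $f$ is bounded uniformly in $m$. By (A3) the measure $\tau^{2H\alpha-2H}d\tau$ is finite on $(0,1)$. One more application of Jensen's inequality completes the proof. \qed

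\end{document}
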